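\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}

\title{Tilings of the isotropic cone and the space form problem for $p$-adic quadrics}
\author{Claude}
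\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
 We study which affine quadrics over a non-archimedean local field have a compact quotient.
 We give the full answer whenever the orthogonal group is ramified. Over finite extensions of $\Q_2$
 we give it for all quadrics outside one family, and in particular for all spheres and all
 even-dimensional quadrics.
\end{abstract}

\section{Introduction}
A compact quotient of a homogeneous space $G/H$ is a compact space $\Gamma\backslash G/H$, where
$\Gamma$ is a discrete subgroup of $G$ acting properly on $G/H$.
The basic example of $G/H$ is an affine quadric. Let $(V,Q)$ be a non-degenerate quadratic space of
dimension $n$ over a local field $F$ of characteristic different from $2$. For $a\in F^\times$, the set
\[
 S=\{v\in V\mid Q(v)=a\}
\]
is homogeneous under $G=\Ort(V)$. The space form problem asks when $S$ has a compact quotient.
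Write $r$ for the Witt index of $V$, $W$ for its anisotropic kernel, and $k=n-2r$ for the dimension of $W$.
We assume $r\ge1$, since otherwise $S$ is compact. If $a\in Q(W)$, then only finite groups act properly
on $S$; this is the Calabi--Markus phenomenon \cite{CM}. So the problem concerns the case $a\notin Q(W)$.

For $F=\R$, the quadric is then a double cover of the pseudo-Riemannian hyperbolic space
$\mathbf{H}^{r+k,r-1}$. For $r\ge2$, compact quotients are known when $r=2$ and $2\mid k$, when $r=4$ and
$4\mid k$, and when $(r,k)=(8,0)$. It is conjectured that there are no other cases (\cite{Ku}, \cite{KY}).
Kassel, Morita and Tholozan \cite{KMT} proved that $r+k$ must be divisible by
$2^{\lfloor (r-1)/2\rfloor}$, and the case $(r,k)=(3,1)$ was recently excluded in \cite{H42}.

Much less is known for non-archimedean $F$. If $r=1$, the stabilizers are compact and one can use a
cocompact lattice (cf.\ \cite{Lu}). Kassel \cite{Ka10} described the compact quotients for $(r,k)=(2,0)$.
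The case where $k=0$ and $r\ge3$ is odd is of the type excluded by Benoist \cite{Be} (see also \cite{Ka08}).
The infinite families over $\R$ come from hermitian forms of Witt index one, which exist only in bounded
dimension over $F$. The obstructions from algebraic topology are not available either, as $S$ is totally
disconnected.

From now on $F$ is non-archimedean, with residue field $\F_q$ of characteristic $p$.
If $k=2$, then $W$ is similar to the norm form of a quadratic extension of $F$, and we call $W$
\emph{ramified} or \emph{unramified} according to this extension.
We prove the following.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
 Assume that $a\notin Q(W)$, which forces $k\le3$.
 \begin{enumerate}
  \item If $k=3$, or if $k=2$ and $W$ is ramified, then $S$ has a compact quotient.
  \item If $p=2$ and $r$ is even, or if $r=1$, then $S$ has a compact quotient.
  \item If $k\le1$ and $r\ge3$ is odd, then $S$ has no compact quotient.
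 \end{enumerate}
\end{thm}

Part i) says that the Calabi--Markus phenomenon is the only obstruction as soon as $\SO(V)$ is not an
unramified group. In particular, the Witt index is subject to no divisibility condition, in contrast with
the real case. For $p=2$ the theorem decides every case except that of $k=2$, $W$ unramified and $r\ge3$ odd.
This exception cannot occur if $n$ is odd or if $Q$ is a sum of squares, so the problem is completely solved
for these forms (Corollary \ref{cor:dyadic}). Here is the simplest instance.

\begin{cor}[Corollary \ref{cor:sphere}]
 For $n\ge5$, the sphere $x_1^2+\cdots+x_n^2=1$ over $\Q_2$ has a compact quotient if and only if
 $n\equiv0,5,6\pmod 8$.
\end{cor}

We do not obtain a classification for all $(V,Q)$. The remaining cases are listed in Remark \ref{rem:open}.

For the existence statements we work on the boundary of $S$, that is, on the cone of isotropic vectors.
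We cut it into finitely many tubes around maximal isotropic subspaces and pair the tubes by elements of $G$.
For $r=1$ this is the construction of lattices as Schottky groups (cf.\ \cite{Lu}). Over $\R$, the relation
between quotients of $S$ and families of maximal isotropic subspaces in the boundary is known from
\cite{GGKW}. The difficulty is that the tubes must fill the cone exactly. For tubes of the simplest shape
this can be done with spreads of finite quadrics, which in large rank are known only for even $q$;
this gives ii). For i) we use tubes attached to a complete chain of lattices, and we subdivide them one
digit at a time. No spread is needed for this.

Part iii) is proved by counting. We first establish non-archimedean versions of the sharpness theorem of
Kassel and Tholozan \cite{KT} for $S$, and of an estimate for products of matrices going back to
\cite{BG} and \cite{KLP}. Both have short proofs here. We then use the two families of maximal isotropic
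subspaces in a hyperbolic space, as Benoist does for $k=0$. Applying this to all hyperbolic hyperplanes at
once bounds a Poincar\'e series of $\Gamma$, and the bound is incompatible with the volume growth of $S$.

The paper is organized as follows. Section 2 collects facts on quadratic spaces. In Section 3 we reduce the
existence of a compact quotient to a tiling property of tubes, and in Section 4 we construct the tilings.
Section 5 contains the counting argument. The classification results are deduced in Section 6.

\bigbreak
\noindent{\bfseries Notation}

We write $\cO$ for the ring of integers of $F$, $\pi$ for a uniformizer, and $\val$ for the valuation with
$\val\pi=1$ and $\val0=\infty$. Put $|c|=q^{-\val c}$. The polar form of $Q$ is
$B(v,w)=Q(v+w)-Q(v)-Q(w)$. Coordinates on $F^r$ are indexed by $0,\ldots,r-1$, and
$\langle x,y\rangle=\sum_ix_iy_i$.

\section{Notation on quadratic spaces}
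Fix a Witt decomposition $V=L\oplus W\oplus L'$, where $L$ and $L'$ are copies of $F^r$ with standard bases
$(e_i)$ and $(e'_i)$, so that
\[
 Q(x,z,y)=\langle x,y\rangle+Q(z).
\]
We have $k\le4$, and $Q(W)=F$ if $k=4$. A totally isotropic subspace $U$ of dimension $r$ is called a
\emph{Lagrangian}. By Witt's theorem $U^\perp/U\cong W$, so $Q(U^\perp)=Q(W)$.
We denote by $\cC$ the set of non-zero isotropic vectors of $V$.

For $m\in\Z$, put $W_m=\{z\in W\mid \val Q(z)\ge m\}$. The following lemma is standard.

\begin{lem}\label{lem:aniso}
 \begin{enumerate}
  \item For $z,z'\in W$ we have $2\val B(z,z')\ge\val Q(z)+\val Q(z')$.
  \item Each $W_m$ is a lattice, $W_{m+2}=\pi W_m$, and $\pi^{-m}Q$ induces an anisotropic form on the
	$\F_q$-vector space $\overline{W}_m=W_m/W_{m+1}$. The dimensions $k_m=\dim\overline{W}_m$ satisfy
	$k_m\le2$ and $k_m+k_{m+1}=k$.
  \item If $k=3$, or if $k=2$ and $W$ is ramified, then $k_0,k_1\ge1$.
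 \end{enumerate}
\end{lem}

\begin{proof}
 Part i) is clear if $z$, $z'$ are proportional. If they are not and the inequality fails, then the Newton
 polygon of $t\mapsto Q(tz+z')$ has two slopes. This gives a root in $F$, which is impossible.
 By i), $W_m$ is an $\cO$-module. It is open, and it is bounded because $W$ is anisotropic.
 An anisotropic form over $\F_q$ has dimension at most $2$, and ii) follows.
 This also gives iii) for $k=3$. For $k=2$, note that the norms from a ramified quadratic extension have
 valuations of both parities.
\end{proof}

Let $\zeta\colon L\to W$ be a linear map and $M$ an $r\times r$ matrix such that
$\langle x,Mx\rangle=-Q(\zeta x)$ for all $x\in L$. Define $\zeta^*\colon W\to L'$ by
$(\zeta^*z)_i=B(\zeta e_i,z)$, and put
\begin{equation}\label{eq:nu}
 \nu(\zeta,M)(x,z,y)=(x,\ z+\zeta x,\ y+Mx-\zeta^*z).
\end{equation}
These maps form a subgroup $N$ of $\SO(V)$, the unipotent radical of the stabilizer of $L'$.
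For $\mu\in\Z^r$, let $t_\mu\in\SO(V)$ be the element which multiplies $x_i$ by $\pi^{-\mu_i}$ and $y_i$ by
$\pi^{\mu_i}$, and which fixes $W$. We also put
\[
 \delta(x,z,y)=(\pi^{-1}x,z,\pi y),\qquad \sigma(x,z,y)=(y,z,x).
\]

\begin{lem}[Calabi--Markus phenomenon]\label{lem:CM}
 If $a\in Q(W)$, then $S$ has no compact quotient.
\end{lem}

\begin{proof}
 By the Cartan decomposition \cite[\S3.3]{Ti}, there is a compact set $C=C^{-1}\subset G$ such that
 $G=\bigcup_\mu Ct_\mu C$. Every $t_\mu$ fixes a vector $v_0\in S\cap W$. Hence $gCv_0$ meets $Cv_0$ for every
 $g\in G$, and a discrete group acting properly on $S$ is finite. But $S$ is not compact.
\end{proof}

\section{Tilings of the isotropic cone}
In this section we assume that $a\notin Q(W)$.

\subsection{A criterion on the boundary}
\begin{prop}\label{prop:pingpong}
 Let $\|\ \|$ be a norm on $V$ whose non-zero values lie in $q^{\frac1b\Z}$ for some integer $b\ge1$.
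 Let $\Sigma$ be a finite set with a fixed point free involution $s\mapsto\bar s$, and let $g_s\in G$
 $(s\in\Sigma)$ satisfy $g_{\bar s}=g_s^{-1}$. Suppose that there is a partition
 $\cC=\coprod_{s\in\Sigma}A_s$ such that, for every $s$,
 \begin{itemize}
  \item[(a)] $A_s\cup\{0\}$ contains a Lagrangian,
  \item[(b)] $g_s(\cC\setminus A_{\bar s})\subset A_s$,
  \item[(c)] $\|g_s^{-1}v\|<\|v\|$ for all $v\in A_s$.
 \end{itemize}
 Then the $g_s$ generate a discrete free group $\Gamma$ of rank $\#\Sigma/2$, which acts freely, properly
 and cocompactly on $S$.
\end{prop}

\begin{proof}
 Let $D$ be the set of $v\ne0$ with $\|g_s^{-1}v\|\ge\|v\|$ for all $s$. It is a cone with compact image in
 $\mathbb{P}(V)$, and by (c) it does not meet $\cC$. Hence $|Q(v)|/\|v\|^2$ has a positive lower bound on $D$,
 and $D\cap S$ is compact. On $S$ the norm is bounded away from $0$ and takes discrete values, so it attains
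 a minimum on each $\Gamma$-orbit. A point where it does so lies in $D$. Thus the action is cocompact.

 Let $\gamma=g_{s_1}\cdots g_{s_m}$ be a reduced word. Take a Lagrangian $U_0\subset A_{s_m}\cup\{0\}$ and put
 $U=\gamma U_0$. For $0\ne u_0\in U_0$, (b) and descending induction on $i$ give
 $g_{s_i}\cdots g_{s_m}u_0\in A_{s_i}$. So (c) gives $\|\gamma^{-1}u\|\le q^{-m/b}\|u\|$ for all $u\in U$.
 Let $\Omega\subset S$ be compact, and suppose that $v$ and $\gamma^{-1}v$ both lie in $\Omega$. Then
 \[
  |B(v,u)|=|B(\gamma^{-1}v,\gamma^{-1}u)|\le Cq^{-m/b}\|u\|\qquad(u\in U),
 \]
 where $C$ depends only on $\Omega$. Suppose that this happens for words of unbounded length. The space of
 Lagrangians is compact, so in the limit we find a point of $\Omega$ orthogonal to a Lagrangian.
 This contradicts $a\notin Q(W)$.

 Therefore the abstract free group acts properly on $S$. Its stabilizers are finite, hence trivial.
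 In particular it embeds into $G$ as a discrete subgroup.
\end{proof}

\subsection{Tubes}
We say that $\theta\in\Q^r$ is \emph{generic} if $\theta_i+\theta_j\notin\Z$ for all $i$, $j$.
For such $\theta$, put
\[
 o(x)=\min_i(\val x_i-\theta_i),\qquad o'(y)=\min_i(\val y_i+\theta_i),
\]
and define a norm on $V$ by
\[
 -\log_q\|(x,z,y)\|_\theta=\min\bigl\{o(x),\ \tfrac12\val Q(z),\ o'(y)\bigr\}.
\]
We have $\val\langle x,y\rangle\ge o(x)+o'(y)$, so the middle term can be omitted on $\cC$.
By genericity $o(x)\neq o'(y)$ on $\cC$. Thus $\cC$ is the disjoint union of the two \emph{tubes}
\[
 A_\theta=\{(x,z,y)\in\cC\mid o(x)<o'(y)\},\qquad A'_\theta=\{(x,z,y)\in\cC\mid o'(y)<o(x)\}.
\]
They contain $L\setminus\{0\}$ and $L'\setminus\{0\}$, respectively.
The involution $\sigma$ carries $\|\ \|_\theta$ to $\|\ \|_{-\theta}$ and $A'_\theta$ to $A_{-\theta}$,
and $\sigma\delta\sigma=\delta^{-1}$.

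\begin{defn}
 A generic $\theta$ is \emph{tileable} if there are $q^{n-2}$ elements $\nu_i\in N$ such that
 $A_\theta=\coprod_i\nu_i\delta A_\theta$.
\end{defn}

This property is not affected by permuting the $\theta_i$ or by adding integers to them. Indeed, these
operations are induced by the subgroup $\GL(L)$ of $G$, which normalizes $N$ and commutes with $\delta$.

\begin{lem}\label{lem:isometry}
 If $\nu\in N$ maps $L\setminus\{0\}$ into $A_\theta$, then $\nu$ preserves $\|\ \|_\theta$.
\end{lem}

\begin{proof}
 Write $\nu=\nu(\zeta,M)$. For $x\ne0$ the assumption gives $o'(Mx)>o(x)$, and hence
 $\val Q(\zeta x)=\val\langle x,Mx\rangle>2o(x)$. Since $o(e_i)=-\theta_i$, Lemma \ref{lem:aniso} i) then gives
 $o'(\zeta^*z)>\frac12\val Q(z)$ for $z\ne0$. By \eqref{eq:nu}, $\|\nu v-v\|_\theta<\|v\|_\theta$ for all $v\ne0$.
\end{proof}

\begin{prop}\label{prop:tileable}
 If $\theta$ and $-\theta$ are tileable, then a discrete free subgroup of $\SO(V)$ of rank $q^{n-2}$ acts
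 freely, properly and cocompactly on $S$.
\end{prop}

\begin{proof}
 Transporting the tiling of $A_{-\theta}$ by $\sigma$, we obtain
 \[
  A_\theta=\coprod_i\nu_i\delta A_\theta,\qquad A'_\theta=\coprod_i\nu'_i\delta^{-1}A'_\theta,
 \]
 with $\nu_i\in N$, $\nu_i'\in\sigma N\sigma$ and $1\le i\le q^{n-2}$. By Lemma \ref{lem:isometry}, all $\nu_i$
 and $\nu'_i$ preserve $\|\ \|_\theta$. Put
 \[
  A_i=\nu_i\delta A_\theta,\qquad A_{\bar\imath}=\nu'_i\delta^{-1}A'_\theta,\qquad
  g_i=\nu_i\delta^2(\nu'_i)^{-1},\qquad g_{\bar\imath}=g_i^{-1}.
 \]
 We check the conditions of Proposition \ref{prop:pingpong}. The Lagrangians $\nu_iL$ and $\nu'_iL'$ give (a).
 The element $g_i$ maps $\cC\setminus A_{\bar\imath}=\nu'_i\delta^{-1}A_\theta$ onto $A_i$, which gives (b) for
 both $i$ and $\bar\imath$.

 Let $v=\nu_iw$ with $w=(x,z,y)\in\delta A_\theta$. Then $o(x)+2<o'(y)$, so
 $\min\{o(x)+2,o'(y)-2\}>o(x)$. Hence
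 $\|g_i^{-1}v\|_\theta=\|\delta^{-2}w\|_\theta<\|w\|_\theta=\|v\|_\theta$.
 This is (c) for $i$, and the case of $\bar\imath$ is symmetric.
\end{proof}

\section{Construction of tilings}
\subsection{Ramified case}
In this subsection we assume that $k=3$, or that $k=2$ and $W$ is ramified. The prime $p$ is arbitrary.
Multiplying $Q$ and $a$ by $\pi$ changes neither $S$ nor $G$, and it exchanges $k_0$ and $k_1$.
So by Lemma \ref{lem:aniso} we may assume that $k_1=1$ and $k_0=k-1$.

Choose $w_1\in W_1$ lifting a basis of $\overline W_1$. Lift a basis of $\overline W_0$ to $w_0$ if $k=2$,
and to $w_0,w_*$ if $k=3$. Together these vectors form an $\cO$-basis of $W_0$. Define $w_m\in W_m$ for all
$m\in\Z$ by $w_{m+2}=\pi w_m$. If $k=2$, everything involving $w_*$ below is to be ignored. Put
\[
 P=n-2=2r+k-2,\qquad \tau(m)=\lfloor mP/2\rfloor,\qquad\tau(\infty)=\infty.
\]
Then $\tau(0)=0$, $\tau(1)=r$, $\tau(m+2)=\tau(m)+P$ and $\tau(m+1)\ge\tau(m)+r$.

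\begin{defn}
 For $0\le j<r$, put $E_j=W\oplus\bigoplus_{i\ne j}Fe'_i$. The \emph{monomials} of $E_j$ and their
 \emph{weights} are the following, where $m\in\Z$:
 \[
  \begin{array}{c|ccc}
   \text{monomial}&\pi^me'_i\ \ (i\ne j)&w_m&\pi^mw_*\\ \hline
   \text{weight}&i+j+\tau(m)&2j+\tau(m)&j-1+Pm
  \end{array}
 \]
 For $t\in\Z$, let $E_j(t)$ be the lattice spanned by the monomials of weight at least $t$.
\end{defn}

The integers $i+\tau(m)$, for $0\le i<r$ and $m\in\Z$, are distinct. They exhaust $\Z$ if $k=2$, and
$\Z\setminus(-1+P\Z)$ if $k=3$. Hence $E_j$ has exactly one monomial $\varepsilon_{j,t}$ of each weight $t$,
and $E_j(t)/E_j(t+1)$ is the line over $\F_q$ spanned by it. The weights have the following symmetry:
\begin{equation}\label{eq:sym}
 \varepsilon_{j,t}=\pi^me'_i\iff\varepsilon_{i,t}=\pi^me'_j\qquad(i\neq j).
\end{equation}

\begin{lem}\label{lem:pairing}
 Let $z\in W\cap E_i(t)$ and $z'\in W\cap E_l(t)$. Then $2i+\tau(\val Q(z))\ge t$ and
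 $i+l+\tau(\val B(z,z'))\ge t$.
\end{lem}

\begin{proof}
 Let $m_i$ be the least integer with $2i+\tau(m_i)\ge t$. The weight of $\pi^mw_*\in W_{2m}$ in $E_i$ is less
 than $2i+\tau(2m)$. Hence $W\cap E_i(t)\subset W_{m_i}$, which is the first claim.
 If $m=\val B(z,z')$ is finite, then $2m\ge m_i+m_l$ by Lemma \ref{lem:aniso} i). Therefore
 \[
  \tau(m)>\frac{mP}2-1\ge\frac{\tau(m_i)+\tau(m_l)}2-1\ge t-i-l-1,
 \]
 and the second claim follows since $\tau(m)$ is an integer.
\end{proof}

We say that $x\in L$ is \emph{normalized at $j$} if $x_j=1$, $x_l\in\cO$ for $l<j$, and $x_l\in\pi\cO$ for
$l>j$. Every line of $L$ contains exactly one normalized vector. If $x$ is normalized at $j$, then
\begin{equation}\label{eq:lead}
 j-l+r\val x_l>0\qquad(l\ne j).
\end{equation}
Let $\pr\colon W\oplus L'\to E_j$ be the map forgetting $y_j$. For such $x$, the equation $Q(x,z,y)=0$ determines
$y_j$. So $\pr$ identifies the set of vectors of $\cC$ with first component $x$ with $E_j$.

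Let $A(t)\subset\cC$ be the set of non-zero multiples of the vectors $(x,z,y)\in\cC$ such that $x$ is
normalized at some $j$ and $\pr(z,y)\in E_j(t)$. Since $\delta(x,z,y)$ is proportional to $(x,\pi z,\pi^2y)$,
we have
\begin{equation}\label{eq:period}
 \delta A(t)=A(t+P).
\end{equation}

The next proposition is the main step of the construction.

\begin{prop}\label{prop:digit}
 For every $t\in\Z$ there are elements $\nu_t(c)\in N$ $(c\in\cO)$ such that
 $A(t)=\coprod_c\nu_t(c)A(t+1)$, where $c$ runs through representatives of $\cO/\pi\cO$.
\end{prop}

\begin{proof}
 Define $\zeta\colon L\to W$ by $\zeta e_l=\varepsilon_{l,t}$ if $\varepsilon_{l,t}\in W$, and $\zeta e_l=0$
 otherwise. By \eqref{eq:sym}, there is an alternating matrix $Y$ with $Ye_l=\pm\varepsilon_{l,t}$ if
 $\varepsilon_{l,t}\in L'$, and $Ye_l=0$ otherwise. Thus $(\zeta+Y)e_l=\pm\varepsilon_{l,t}$ for every $l$.
 Let $R$ be the upper triangular matrix with $R_{ii}=-Q(\zeta e_i)$ and $R_{il}=-B(\zeta e_i,\zeta e_l)$ for
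 $i<l$. Then $\langle x,Rx\rangle=-Q(\zeta x)$, so we may put
 \[
  \nu_t(c)=\nu(c\zeta,\ cY+c^2R).
 \]
 This element does not change the first component. Fix $x$ normalized at $j$. On the corresponding copy of
 $E_j$, the element $\nu_t(c)$ acts by adding
 \begin{equation}\label{eq:action}
  \pr\bigl(c(\zeta+Y)x+c^2Rx-c\zeta^*z\bigr).
 \end{equation}

 First we show that $\pr((\zeta+Y)x)\equiv\pm\varepsilon_{j,t}$ modulo $E_j(t+1)$. Let $l\ne j$.
 If $\pr(x_l\varepsilon_{l,t})$ is non-zero, it is a unit multiple of a monomial of $E_j$.
 According as $\varepsilon_{l,t}$ has the form $\pi^me'_i$, $w_m$ or $\pi^mw_*$, the weight of this monomial is
 at least
 \[
  t+(j-l)+r\val x_l,\qquad t+2(j-l)+P\val x_l,\qquad t+(j-l)+P\val x_l.
 \]
 All three numbers exceed $t$, by \eqref{eq:lead} and $P\ge2r$.

 Next we show that $\pr(Rx)$ and $\pr(\zeta^*z)$ lie in $E_j(t+1)$ for $z\in W\cap E_j(t)$.
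 Consider their components along $e'_i$, where $i\ne j$. These vanish unless $\zeta e_i\ne0$, so we may assume
 that $\varepsilon_{i,t}\in W$. Lemma \ref{lem:pairing} gives
 \[
  i+j+\tau\bigl(\val(\zeta^*z)_i\bigr)\ge t,\qquad i+l+\tau(\val R_{il})\ge t.
 \]
 By \eqref{eq:lead}, the second inequality implies $i+j+\tau(\val(R_{il}x_l))\ge t$ for all $l$.
 So both components lie in $E_j(t)$. By \eqref{eq:sym} and $\varepsilon_{i,t}\in W$, no monomial $\pi^me'_i$
 has weight exactly $t$ in $E_j$. Hence both components lie in $E_j(t+1)$.

 It follows from \eqref{eq:action} that the linear part of the affine map $\nu_t(c)$ of $E_j$ preserves the
 lattice $E_j(t+1)$. It is unipotent, so it maps this lattice onto itself. Therefore
 \[
  \nu_t(c)E_j(t+1)=\pm c\,\varepsilon_{j,t}+E_j(t+1),
 \]
 with a sign independent of $c$. These $q$ cosets form a partition of $E_j(t)$.
\end{proof}

It remains to recognize some of the sets $A(t)$ as tubes. For $h\in\{r-1,r\}$, put
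\[
 \theta^{(h)}_j=\frac12+\frac{4j-2h+1}{4r}\quad(0\le j<r),\qquad t_h=h+\tau(-1)=h+r-P.
\]

\begin{lem}\label{lem:tube}
 The point $\theta^{(h)}$ is generic, and $A_{\theta^{(h)}}=A(t_h)$.
\end{lem}

\begin{proof}
 Write $\theta=\theta^{(h)}$. Put $m_{ij}=-1$ if $i+j\ge h$, and $m_{ij}=0$ otherwise. We have
 \[
  \theta_i+\theta_j=1+\frac{2(i+j-h)+1}{2r},\qquad -r\le i+j-h\le r-1.
 \]
 So $\theta$ is generic, and $m_{ij}$ is the least integer greater than $-\theta_i-\theta_j$.
 Since $i+j+\tau(-2)<t_h\le0$, it is also the least integer $m$ with $i+j+\tau(m)\ge t_h$.
 If $k=3$, then $t_h\in\{-2,-1\}$, and $\pi^mw_*\in E_j(t_h)$ if and only if $m\ge0$. Hence
 \[
  E_j(t_h)=W_{m_{jj}}\oplus\bigoplus_{i\ne j}\pi^{m_{ij}}\cO e'_i.
 \]

 Let $v=(x,z,y)\in\cC$ with $x$ normalized at $j$. By \eqref{eq:lead} we have $o(x)=-\theta_j$. So
 $v\in A_\theta$ if and only if $\val y_i\ge m_{ij}$ for all $i$. Suppose that this holds for all $i\neq j$.
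 As $\val x_i\ge\theta_i-\theta_j$, we get $\val(x_iy_i)>-2\theta_j$, that is, $\val(x_iy_i)\ge m_{jj}$, for
 $i\ne j$. Now the equation $y_j+Q(z)=-\sum_{i\ne j}x_iy_i$ shows that $\val y_j\ge m_{jj}$ is equivalent to
 $z\in W_{m_{jj}}$.
\end{proof}

\begin{cor}\label{cor:ramified}
 Both $\theta^{(r)}$ and $-\theta^{(r)}$ are tileable.
\end{cor}

\begin{proof}
 Apply Proposition \ref{prop:digit} for $t=t_h,\ldots,t_h+P-1$. By \eqref{eq:period} and Lemma \ref{lem:tube},
 we see that $\theta^{(h)}$ is tileable for $h=r-1$ and for $h=r$. Since
 $-\theta^{(r)}_{r-1-j}=\theta^{(r-1)}_j-1$, the point $-\theta^{(r)}$ is also tileable.
\end{proof}

\subsection{Case of even residue characteristic}
Here $W$ is arbitrary. For $m\in\Z$, put $\overline V_m=\F_q^r\oplus\overline W_m\oplus\F_q^r$, with the
quadratic form $\langle x,y\rangle+\pi^{-m}Q(z)$. We denote its first and last summands by $\overline L$ and
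$\overline{L}{}'$. A \emph{spread} of $\overline V_m$ is a set of $r$-dimensional subspaces on which the form
vanishes, such that every non-zero isotropic vector lies in exactly one of them.
Spreads trivially exist if $r=1$. We use the following classical theorem.

\begin{thm}[\cite{Di}, \cite{Dy}; see also \cite{Th}]\label{thm:spread}
 Let $q$ be even. The hyperbolic quadric $Q^+(2r-1,q)$ has a spread if $r$ is even. The parabolic quadric
 $Q(2r,q)$ and the elliptic quadric $Q^-(2r+1,q)$ have spreads for all $r$.
\end{thm}

These three quadrics are those of $\overline V_m$ for $k_m=0,1,2$, respectively.

\begin{prop}\label{prop:spread}
 If $\overline V_0$ and $\overline V_1$ have spreads, then $\theta=(\frac14,\ldots,\frac14)$ and $-\theta$ are
 tileable.
\end{prop}

\begin{proof}
 Let $A[m]$ be the set of $(x,z,y)\in\cC$ with $\min_i\val y_i\ge m+\min_i\val x_i$. Then $A_\theta=A[0]$,
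 $A_{-\theta}=A[1]$ and $\delta A[m]=A[m+2]$. We have $\overline V_{m+2}\cong\overline V_m$ and
 $(r-1+k_m)+(r-1+k_{m+1})=n-2$. So it suffices to write $A[m]$ as a disjoint union of $q^{r-1+k_m}$ translates
 of $A[m+1]$ by elements of $N$.

 Put $\Lambda_m=\cO^r\oplus W_m\oplus\pi^m\cO^r$, and let $\red\colon\Lambda_m\to\overline V_m$ send $(x,z,y)$
 to the class of $(x,z,\pi^{-m}y)$. Up to scalars, $A[m]$ consists of the isotropic $v\in\Lambda_m$ with
 $\red v\notin\overline{L}{}'$. Such a vector lies in $A[m+1]$ if and only if $\red v\in\overline L$.

 The orthogonal group of $\overline V_m$ is transitive on the maximal subspaces on which the form vanishes.
 So there is a spread containing $\overline{L}{}'$. Every other member $\overline U$ of it projects
 isomorphically onto $\overline L$. Counting the isotropic vectors with a given non-zero first component, we
 see that there are $q^{r-1+k_m}$ such members.

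 Choose $\zeta$ and $M$, with $\zeta(\cO^r)\subset W_m$ and with the entries of $M$ in $\pi^m\cO$, such that
 $\overline U=\{\red(x,\zeta x,Mx)\mid x\in\cO^r\}$. The quadratic form $\langle x,Mx\rangle+Q(\zeta x)$ maps
 $\cO^r$ into $\pi^{m+1}\cO$, so its coefficients lie in $\pi^{m+1}\cO$. After subtracting from $M$ the
 triangular matrix of these coefficients, we may assume that it vanishes.
 By Lemma \ref{lem:aniso} i), the unipotent element $\nu=\nu(\zeta,M)$ preserves $\Lambda_m$ and the kernel of
 $\red$. The induced automorphism of $\overline V_m$ maps $\overline L$ to $\overline U$. Hence, up to scalars,
 $\nu A[m+1]$ consists of the isotropic $v\in\Lambda_m$ with $\red v\in\overline U\setminus\{0\}$.
 As $\overline U$ varies, these sets form a partition of $A[m]$.
\end{proof}

\section{A counting argument for split forms}
The goal of this section is the following theorem.

\begin{thm}\label{thm:obstruction}
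 If $k\le1$ and $r\ge3$ is odd, then $S$ has no compact quotient.
\end{thm}

Suppose to the contrary that a discrete subgroup $\Gamma\subset G$ acts properly on $S$, and that
$S=\Gamma\Omega$ with $\Omega$ compact. By Lemma \ref{lem:CM}, $a\notin Q(W)$. After scaling we may assume
that $W=0$, or that $W=F$ with $Q(z)=z^2$. In this section $\|\ \|$ denotes the maximum norm in the
coordinates $(x,z,y)$. The letters $C$ and $c$ denote positive constants, which may change from line to line.

Put $\Lambda=\cO^n$ and $K=G\cap\GL(\Lambda)$. By the Cartan decomposition, each $g\in G$ lies in $Kt_\mu K$
for a unique $\mu$ with $\mu_0\ge\cdots\ge\mu_{r-1}\ge0$. We put
\[
 \lambda(g)=\mu_{r-1},\qquad \kappa(g)=\mu_0+\cdots+\mu_{r-1}.
\]
Then $q^{\kappa(g)}=\|{\wedge^r}g\|=[\Lambda:\Lambda\cap g\Lambda]$. We will use the following general fact:
the Cartan projection of a reductive group changes by a bounded amount when its argument is multiplied on
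either side by elements of a fixed compact set (\cite[Lemma 2.3]{Ka08}).

\subsection{Growth of the Cartan projection}
The first lemma is an analogue of the sharpness theorem of \cite{KT}.

\begin{lem}\label{lem:sharp}
 The group $\Gamma$ has a finite symmetric generating set whose word length satisfies
 $|\gamma|\le\lambda(\gamma)+1$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
 The set $Q(W)$ is closed and does not contain $a$. So for every $v=(x,z,y)\in S$ there is $i$ with
 $|x_iy_i|\ge c$, and then $\|t_\mu v\|\,\|v\|\ge cq^{\mu_i}$. Hence
 \begin{equation}\label{eq:lambda}
  q^{\lambda(g)}\le C\|gv\|\,\|v\|\qquad(g\in G,\ v\in S).
 \end{equation}
 Conversely, put $C_0=\max\{1,|a|\}$. For an integer $0\le s\le\lambda(g)$, there is $v\in S$ with
 \begin{equation}\label{eq:vector}
  \|v\|\le C_0q^s,\qquad\|gv\|\le C_0q^{\lambda(g)-s}.
 \end{equation}
 Indeed, for $g=t_\mu$ we may take $v=\pi^se_{r-1}+a\pi^{-s}e'_{r-1}$.

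 Fix $s\ge0$. By properness and \eqref{eq:vector} (used with $\lambda(\gamma)$ in place of $s$), only
 finitely many $\gamma\in\Gamma$ satisfy $\lambda(\gamma)\le s$. If $\lambda(\gamma)>s$, take $v$ as in
 \eqref{eq:vector} and write $v=\eta v_0$ with $\eta\in\Gamma$ and $v_0\in\Omega$. By properness, $\eta$ lies in
 a finite set depending only on $s$. By \eqref{eq:lambda},
 \[
  q^{\lambda(\gamma\eta)}\le C\|\gamma v\|\,\|v_0\|\le Cq^{\lambda(\gamma)-s},
 \]
 with $C$ independent of $s$. For $s$ large this gives $\lambda(\gamma\eta)<\lambda(\gamma)$.
 We take as generators the elements of the two finite sets and their inverses. The lemma follows by
 induction on $\lambda(\gamma)$.
\end{proof}

We fix such a generating set, and put $\dist(\gamma,\gamma')=|\gamma^{-1}\gamma'|$.
Let $V^+=L\oplus F\oplus L'$ with the form $\langle x,y\rangle+z^2$, and $\Lambda^+=\cO^{2r+1}$.
If $k=1$, then $V^+=V$. If $k=0$, we let $G$ act trivially on the new coordinate; this changes neither
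$\lambda$ nor $\kappa$.

The second lemma is an ultrametric case of the principle, found in \cite{BG} and \cite{KLP}, that a uniform
gap between singular values prevents cancellation in products.

\begin{lem}\label{lem:convex}
 There is an integer $C_1\ge0$ such that
 $\Lambda^+\cap\gamma\gamma'\Lambda^+\subset\pi^{-C_1}\gamma\Lambda^+$ whenever
 $|\gamma\gamma'|=|\gamma|+|\gamma'|$.
\end{lem}

\begin{proof}
 Write $\rho$ for the representation $\wedge^rV^+$, and let $D\ge1$ bound $\|\rho(s)\|$ for all generators $s$.
 For $g\in\Gamma$, the Cartan decomposition gives $\pi^{\kappa(g)}\rho(g)=b_1+b_2$, where $b_1$ has rank one
 and norm $1$, and $\|b_2\|\le q^{-\lambda(g)}$. Let each of $s$, $s'$ be a generator or $1$. Since $b_1$ has
 rank one,
 \[
  \|\rho(s)b_1\rho(s')\|=\|\rho(s)b_1\|\,\|b_1\rho(s')\|\ge D^{-2},
 \]
 while $\|\rho(s)b_2\rho(s')\|\le D^2q^{-\lambda(g)}$. If $q^{\lambda(g)}>D^4$, the term $b_2$ therefore does
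 not affect these norms, and we get
 \begin{equation}\label{eq:four}
  \kappa(sg)+\kappa(gs')-\kappa(sgs')-\kappa(g)=0.
 \end{equation}
 For arbitrary $g$, the left hand side is at most $2\log_qD$.

 Take a shortest word $\gamma\gamma'=s_1\cdots s_m$ with $\gamma=s_1\cdots s_l$. Sum the left hand side of
 \eqref{eq:four} for $(s,g,s')=(s_i,\,s_{i+1}\cdots s_j,\,s_{j+1})$ over all $1\le i\le l\le j<m$.
 The sum telescopes to $\kappa(\gamma)+\kappa(\gamma')-\kappa(\gamma\gamma')$.
 By Lemma \ref{lem:sharp} we have $\lambda(g)\ge j-i-1$, so the number of non-zero terms is bounded. Thus
 $\kappa(\gamma)+\kappa(\gamma')-\kappa(\gamma\gamma')\le C_1$ for a constant $C_1$.

 Now $\Lambda^+\cap\gamma\Lambda^+\cap\gamma\gamma'\Lambda^+$ has index at most
 $q^{\kappa(\gamma)+\kappa(\gamma')}$ in $\Lambda^+$. So it has index at most $q^{C_1}$ in
 $\Lambda^+\cap\gamma\gamma'\Lambda^+$, and the lemma follows.
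\end{proof}

\subsection{The two families of Lagrangians}
We now use that $r$ is odd. Put $u_0=(0,1,0)\in V^+$. Its stabilizer $H=\SO(L\oplus L')$ in $\SO(V^+)$ is split
of type $D_r$. The Cartan decomposition of $H$ attaches to $h\in H$ a unique $\mu\in\Z^r$ with
$\mu_0\ge\cdots\ge\mu_{r-2}\ge|\mu_{r-1}|$. Put $\widetilde\lambda(h)=\mu_{r-1}$. Its sign records in which of
the two families the Lagrangian expanded by $h$ lies. The Weyl group changes an even number of signs, so for
odd $r$ it carries $-\mu$ to $(\mu_0,\ldots,\mu_{r-2},-\mu_{r-1})$. Hence
\begin{equation}\label{eq:odd}
 \widetilde\lambda(h^{-1})=-\widetilde\lambda(h),\qquad|\widetilde\lambda(h)|=\lambda(h).
\end{equation}

\begin{prop}\label{prop:multiplicity}
 There is a constant $C$ with the following property. For every $m\ge0$ and every $u\in\Lambda^+$ with $Q(u)=1$,
 at most $C$ elements $\gamma\in\Gamma$ of length $m$ satisfy $u\in\gamma\Lambda^+$.
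\end{prop}

\begin{proof}
 Let $\Omega'$ be the compact set $\{v\in\pi^{-C_1}\Lambda^+\mid Q(v)=1\}$, and put
 $\Gamma_u=\{\gamma\in\Gamma\mid\gamma^{-1}u\in\Omega'\}$. The orbit map of $u_0$ from $\Ort(V^+)$ to $\{Q=1\}$ is
 open and surjective, and $u_0$ is fixed by an element of determinant $-1$. So for each $\gamma\in\Gamma_u$ we can
 choose $c_\gamma$, in a compact subset of $\Ort(V^+)$ independent of $u$ and $\gamma$, such that
 $\widetilde\gamma=\gamma c_\gamma$ has determinant $1$ and maps $u_0$ to $u$.
 For $\gamma,\gamma'\in\Gamma_u$ we have $\widetilde\gamma^{-1}\widetilde\gamma'\in H$, and we put
 \[
  \psi(\gamma,\gamma')=\widetilde\lambda(\widetilde\gamma^{-1}\widetilde\gamma').
 \]
 By \eqref{eq:odd} and Lemma \ref{lem:sharp}, there is $C_2>0$, independent of $u$, such that
 \begin{itemize}
  \item $\psi(\gamma',\gamma)=-\psi(\gamma,\gamma')$,
  \item $|\psi(\gamma,\gamma')|\ge\dist(\gamma,\gamma')-C_2$,
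  \item $|\psi(\gamma_1,\gamma')-\psi(\gamma_2,\gamma')|\le C_2$ if $\dist(\gamma_1,\gamma_2)=1$.
 \end{itemize}

 Let $\gamma$, $\gamma'$ have length $m$, and suppose that $u\in\gamma\Lambda^+\cap\gamma'\Lambda^+$ and
 $\dist(\gamma,\gamma')\ge4C_2$. Let $1=\gamma_0,\gamma_1,\ldots,\gamma_m=\gamma$ be a geodesic in the Cayley
 graph. By Lemma \ref{lem:convex}, every $\gamma_j$ lies in $\Gamma_u$. Moreover
 \[
  \dist(\gamma_j,\gamma')\ge\max\{m-j,\ 4C_2-(m-j)\}\ge2C_2.
 \]
 So the numbers $\psi(\gamma_j,\gamma')$ have absolute value at least $C_2$, and consecutive ones differ by at
 most $C_2$. Hence $\psi(1,\gamma')$ has the same sign as $\psi(\gamma,\gamma')$. In the same way,
 $\psi(1,\gamma)$ has the same sign as $\psi(\gamma',\gamma)$. Thus $\psi(1,\gamma)$ and $\psi(1,\gamma')$ are
 non-zero and have opposite signs.

 Consequently, the elements to be counted do not include three at mutual distances at least $4C_2$.
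 They are therefore contained in two balls of radius $4C_2$.
\end{proof}

\begin{cor}\label{cor:poincare}
 The sums $\sum_{|\gamma|=m}q^{-\kappa(\gamma)}$ are bounded independently of $m$.
\end{cor}

\begin{proof}
 Let $\mathcal U$ be the open set of $u\in\Lambda^+$ with $Q(u)\in\cO^{\times2}$. It is stable under $K$.
 Since $1+4\pi\cO\subset\cO^{\times2}$, the set $\mathcal U\cap t_\mu\Lambda^+$ contains all $(x,z,y)$ with
 $x_i\in4\pi\cO$, $z\in\cO^\times$ and $y_i\in\pi^{\mu_i}\cO$. Hence
 $\vol(\mathcal U\cap\gamma\Lambda^+)\ge cq^{-\kappa(\gamma)}$ for a Haar measure on $V^+$.
 Every point of $\mathcal U$ is a unit multiple of a point with $Q=1$. So by
 Proposition \ref{prop:multiplicity} it lies in at most $C$ of the lattices $\gamma\Lambda^+$ with $|\gamma|=m$.
 The sum of these volumes is thus at most $C\vol(\mathcal U)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obstruction}}
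For a large integer $t$, we estimate the Haar measure of the open subset
\[
 X_t=\{v\in\pi^{-t}\Lambda\mid Q(v)\in a\cO^{\times2}\}
\]
of $V$ in two ways. Choose $x_0$ with $|x_0|=q^t$, and choose all the other coordinates except $y_0$ arbitrarily
in $\pi^{-t}\cO$. The condition $Q(v)\in a\cO^{\times2}$ then defines a set of $y_0$ of measure $cq^{-t}$, and
this set is contained in $\pi^{-t}\cO$. Hence
\[
 \vol(X_t)\ge cq^{(n-2)t}.
\]

On the other hand, every $v\in X_t$ is a unit multiple of $\gamma v_0$ for some $\gamma\in\Gamma$ and
$v_0\in\Omega$. By \eqref{eq:lambda} and Lemma \ref{lem:sharp}, we have $|\gamma|\le t+C$.
Fix $s$ with $\Omega\subset\pi^{-s}\Lambda$. The Cartan decomposition gives
$\vol(\pi^{-t}\Lambda\cap\pi^{-s}\gamma\Lambda)\le Cq^{rt-\kappa(\gamma)}$. By Corollary \ref{cor:poincare},
\[
 \vol(X_t)\le Cq^{rt}\sum_{|\gamma|\le t+C}q^{-\kappa(\gamma)}\le Ctq^{rt}.
\]
Letting $t\to\infty$, we obtain $2r+k-2\le r$. This contradicts $r\ge3$.\qed

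\section{Classification results}
\begin{thm}\label{thm:main}
 If $a\in Q(W)$, then $S$ has no compact quotient. Assume that $a\notin Q(W)$.
 \begin{enumerate}
  \item If $k=3$, or if $k=2$ and $W$ is ramified, then $S$ has a compact quotient.
  \item If $p=2$ and $r$ is even, or if $r=1$, then $S$ has a compact quotient.
  \item If $k\le1$ and $r\ge3$ is odd, then $S$ has no compact quotient.
 \end{enumerate}
 In i) and ii), the discrete group can be taken to be a free subgroup of $\SO(V)$ of rank $q^{n-2}$ which acts
 freely on $S$.
\end{thm}

\begin{proof}
 The first statement is Lemma \ref{lem:CM}. Part i) follows from Corollary \ref{cor:ramified} and
 Proposition \ref{prop:tileable}. In the situation of ii), $\overline V_0$ and $\overline V_1$ have spreads,
 by Theorem \ref{thm:spread} or because $r=1$. So Propositions \ref{prop:spread} and \ref{prop:tileable} apply.
 Part iii) is Theorem \ref{thm:obstruction}.
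\end{proof}

\begin{cor}\label{cor:dyadic}
 Let $F$ be a finite extension of $\Q_2$, and exclude the case where $k=2$, $W$ is unramified and $r\ge3$ is odd.
 Then $S$ has a compact quotient if and only if $a\notin Q(W)$ and at least one of the following holds:
 $k\ge2$, $r$ is even, or $r=1$.

 The excluded case does not occur if $n$ is odd or if $Q$ is a sum of $n$ squares.
\end{cor}

\begin{proof}
 The first statement is immediate from Theorem \ref{thm:main}. If $n$ is odd, so is $k$.
 If $Q$ is a sum of squares and $k=2$, then the discriminant $(-1)^{n/2}$ is not a square. So $n/2$ is odd,
 and $r=n/2-1$ is even.
\end{proof}

\begin{cor}\label{cor:sphere}
 For $n\ge5$, the sphere $x_1^2+\cdots+x_n^2=1$ over $\Q_2$ has a compact quotient if and only if
 $n\equiv0,5,6\pmod 8$.
\end{cor}

\begin{proof}
 Write $I_s$ for the sum of $s$ squares. Over $\Q_2$, the form $I_4$ is anisotropic and $I_8$ is hyperbolic.
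 Let $n\equiv s\pmod 8$ with $1\le s\le8$. If $s\le4$, then $W=I_s$ represents $1$, and there is no compact
 quotient. If $s\ge5$, then $W=-I_{8-s}$, which does not represent $1$.
 For $s=5$ we have $k=3$. For $s=6$ we have $k=2$, and $\Q_2(\sqrt{-1})$ is ramified. So
 Theorem \ref{thm:main} i) applies in both cases. For $s=7$ we have $k=1$ and $r\equiv3\pmod4$, so iii) applies.
 For $s=8$, the index $r=n/2$ is even, so ii) applies.
\end{proof}

\begin{rem}\label{rem:open}
 Theorem \ref{thm:main} leaves two families undecided. In both, $\SO(V)$ is unramified.
 \begin{enumerate}
  \item $k=2$, $W$ is unramified, and $r\ge3$ is odd.
  \item $p$ is odd, $r$ is even, and either $k\le1$, or $k=2$ and $W$ is unramified.
 \end{enumerate}
 Proposition \ref{prop:spread} holds for every $p$. Hence a proof of non-existence in ii) for $k=0$ would show that
 $Q^+(2r-1,q)$ has no spread. For odd $q$ and $r>4$ no such spread is known (cf.\ \cite{Kan}), and for even $r$
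 their existence is an old problem of finite geometry.
\end{rem}

\begin{thebibliography}{GGKW}
\bibitem[Be]{Be} Y.~Benoist, \emph{Actions propres sur les espaces homog\`enes r\'eductifs},
 Ann. of Math. \textbf{144} (1996), 315--347.
\bibitem[BG]{BG} J.~Bochi and N.~Gourmelon, \emph{Some characterizations of domination},
 Math. Z. \textbf{263} (2009), 221--231.
\bibitem[CM]{CM} E.~Calabi and L.~Markus, \emph{Relativistic space forms},
 Ann. of Math. \textbf{75} (1962), 63--76.
\bibitem[Di]{Di} J.~F.~Dillon, \emph{Elementary Hadamard difference sets}, Ph.D. thesis, University of Maryland, 1974.
\bibitem[Dy]{Dy} R.~H.~Dye, \emph{Partitions and their stabilizers for line complexes and quadrics},
 Ann. Mat. Pura Appl. \textbf{114} (1977), 173--194.
\bibitem[GGKW]{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard,
 \emph{Compactification of certain Clifford--Klein forms of reductive homogeneous spaces}, arXiv:1506.03742.
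\bibitem[H42]{H42} \emph{Non-existence of compact quotients of $\mathbf{H}^{4,2}$}, preprint, arXiv:2612.23241.
\bibitem[Kan]{Kan} W.~M.~Kantor, \emph{On maximal symplectic partial spreads}, arXiv:1601.04194.
\bibitem[KLP]{KLP} M.~Kapovich, B.~Leeb and J.~Porti,
 \emph{A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings},
 Geom. Topol. \textbf{22} (2018), 3827--3923.
\bibitem[Ka08]{Ka08} F.~Kassel, \emph{Proper actions on corank-one reductive homogeneous spaces},
 J. Lie Theory \textbf{18} (2008), 961--978.
\bibitem[Ka10]{Ka10} F.~Kassel, \emph{Quotients compacts des groupes ultram\'etriques de rang un},
 Ann. Inst. Fourier \textbf{60} (2010), 1741--1786.
\bibitem[KMT]{KMT} F.~Kassel, Y.~Morita and N.~Tholozan,
 \emph{Compact quotients of homogeneous spaces and homotopy theory of sphere bundles}, arXiv:2601.05857.
\bibitem[KT]{KT} F.~Kassel and N.~Tholozan,
 \emph{Sharpness of proper and cocompact actions on reductive homogeneous spaces}, arXiv:2410.08179.
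\bibitem[KY]{KY} T.~Kobayashi and T.~Yoshino, \emph{Compact Clifford--Klein forms of symmetric spaces --- revisited},
 Pure Appl. Math. Q. \textbf{1} (2005), 591--663.
\bibitem[Ku]{Ku} R.~S.~Kulkarni, \emph{Proper actions and pseudo-Riemannian space forms},
 Adv. Math. \textbf{40} (1981), 10--51.
\bibitem[Lu]{Lu} A.~Lubotzky, \emph{Lattices in rank one Lie groups over local fields},
 Geom. Funct. Anal. \textbf{1} (1991), 406--431.
\bibitem[Th]{Th} J.~A.~Thas, \emph{Ovoids and spreads of finite classical polar spaces},
 Geom. Dedicata \textbf{10} (1981), 135--143.
\bibitem[Ti]{Ti} J.~Tits, \emph{Reductive groups over local fields},
 Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.
\end{thebibliography}

\end{document}
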